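\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\jump}[1]{\mathbf 0^{(#1)}}
\newcommand{\CK}{\omega_1^{\mathrm{CK}}}
\newcommand{\restr}{\mathord{\upharpoonright}}

\title{Duals of Computable Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
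\subjclass[2020]{Primary 03D78; Secondary 03D45, 03D55, 46B10, 46B20}
\keywords{Computable presentations, dual spaces, Szlenk index, hyperarithmetic hierarchy, degree spectra}

\begin{document}

\begin{abstract}
We determine how complicated the dual of a computable Banach space can be.
If $X$ is computable and $X^*$ is separable, then the Szlenk index $\lambda$ of $X$ is a computable ordinal and $X^*$ has a $\jump{\lambda}$-computable presentation. This bound is optimal at every level, and for $\lambda>\omega$ it is optimal even up to isomorphism.
Conversely, up to one fixed $\ell^1$-summand, the dual of every hyperarithmetic Banach space is the dual of a computable one.
The degree spectrum of a countable structure is that of a separable dual of a computable space exactly when it contains a hyperarithmetic degree.
We also show that a separable Banach space has a hyperarithmetic presentation if and only if it is isometric to $X^{**}/X$ for some computable $X$.
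\end{abstract}

\maketitle

\section{Introduction}

Much of functional analysis consists in passing from a space to its dual. From the computational point of view this passage is of a different nature from forming a sum or a completion. A computable presentation of a Banach space $X$, in the sense of Pour-El and Richards \cite{PER}, lists a dense set of vectors and evaluates their norms. It lists no functionals. It does determine the dual ball as an effectively closed set in the weak$^*$ topology, but a presentation of $X^*$ needs a sequence that is dense in \emph{norm}, and weak$^*$ information gives no evident way to find one.

Three problems arise. The \emph{existence problem} asks whether $X^*$ is always computably presentable when it is separable. If not, the \emph{complexity problem} asks which oracles suffice, and which feature of $X$ is responsible for the cost. The \emph{realization problem} asks which spaces occur as duals of computable spaces. The first was posed by Downey and Melnikov, and a broader question on the computability of duals appears in Downey, Greenberg, and Qian \cite[Question~1]{DGQ}.

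\begin{question}[{\cite[Question~4.2.116]{DM}}]\label{q:dual}
Is every separable dual of a computable Banach space computably presentable?
\end{question}

Xie and Zhao recently answered this by proving a conjecture of McNicholl.

\begin{theorem}[Xie--Zhao \cite{XZ}]\label{thm:XZ}
The space $L^p[0,1]$ is computably presentable whenever $p\in(1,2)$ is right-c.e.
\end{theorem}

Since a presentation of $L^q[0,1]$ with $q>2$ computes $q$ \cite{McN}, a noncomputable $p$ gives a negative answer to Question~\ref{q:dual}. These examples are reflexive, and for reflexive spaces the halting problem always suffices to present the dual (Lemma~\ref{lem:reflexive}). We show that they form the bottom of a transfinite hierarchy, which is indexed by a classical geometric invariant, the Szlenk index $\Sz(X)$.

For an infinite-dimensional space with separable dual, $\Sz(X)$ has the form $\omega^\zeta$ with $\zeta\ge1$. \emph{Throughout the paper, $\lambda$ denotes a computable ordinal of this form.} Scalars may be real or complex. We write $\cong$ for linear isometry and $\simeq$ for linear isomorphism.

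\begin{theorem}\label{thm:upper}
Let $X$ be a computable Banach space with separable dual. Then $\Sz(X)$ is a computable ordinal. If $\Sz(X)\le\lambda$, then $X^*$ has a $\jump\lambda$-computable presentation, and the pairing between $X$ and this presentation is $\jump\lambda$-computable.
\end{theorem}

Our main theorem is a converse. It involves one fixed computable space $J$, an $\ell^1$-sum of finite-dimensional spaces, which is a version of Johnson's space $C_1$ (Definition~\ref{def:J}).

\begin{theorem}\label{thm:main}
Let $\beta<\lambda$, and let $Y$ be a Banach space with a $\jump\beta$-computable presentation. There is a computable Banach space $X$ such that
\[
 X^*\cong Y^*\oplus_1J .
\]
If $\Sz(Y)\le\lambda$, then also $\Sz(X)\le\lambda$.
\end{theorem}

Thus, after adding $J$, duality does not distinguish computable spaces from hyperarithmetic ones. Since $J\oplus_1J\cong J$, the realization problem for spaces large enough to absorb $J$ has the following answer.

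\begin{corollary}\label{cor:absorb}
A Banach space with a complemented subspace isomorphic to $J$ is isomorphic to the dual of a computable space if and only if it is isomorphic to the dual of a hyperarithmetically presentable space.
\end{corollary}

The summand cannot be dropped from Theorem~\ref{thm:main}, by the bound for reflexive spaces. Nor does it conceal the complexity of $Y^*$. For a separable Banach space or a countable structure $M$, let $\Spec(M)$ be the set of Turing degrees that compute a presentation of $M$.

\begin{theorem}\label{thm:spectra}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If a countable structure $M$ has a $\jump\beta$-computable copy with $\beta<\lambda$, then $\Spec(M)=\Spec(X^*)$ for some computable $X$ with $\Sz(X)\le\lambda$.
\item A degree $\mathbf a$ is the least element of $\Spec(X^*)$ for some computable $X$ with $\Sz(X)\le\lambda$ if and only if $\mathbf a\le\jump\beta$ for some $\beta<\lambda$.
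\end{enumerate}
\end{theorem}

In particular, $\jump\lambda$ cannot be replaced by any earlier jump in Theorem~\ref{thm:upper}. The two theorems also show that the spectrum of a countable structure is the spectrum of a separable dual of a computable space exactly when it contains a hyperarithmetic degree. For example, the structures of Slaman \cite{Sla} and Wehner \cite{Weh} yield a computable space whose dual is presentable in every degree except $\mathbf 0$.

Banach spaces are usually studied up to isomorphism, and one might hope that an equivalent norm removes these obstacles. It does not.

\begin{theorem}\label{thm:iso}
Let $\lambda>\omega$ and $\beta<\lambda$. There is a computable Banach space $X$ with $\Sz(X)\le\lambda$ such that $X^*$ is not isomorphic to any space with a $\jump\beta$-computable presentation.
\end{theorem}

We do not know whether this remains true for $\lambda=\omega$.

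Finally, James \cite{Jam} and Lindenstrauss \cite{Lin} showed that separable Banach spaces can be realized as quotients $X^{**}/X$. The effective form of this theorem needs no extra summand, and it characterizes hyperarithmetic presentability by an operation on computable spaces.

\begin{theorem}\label{thm:bidual}
A separable Banach space $Y$ has a hyperarithmetic presentation if and only if $Y\cong X^{**}/X$ for some computable Banach space $X$.
\end{theorem}

The closest earlier work is the following. Bossard \cite{Bos} proved that the Szlenk index is a coanalytic rank, and Dodos \cite{Dod} used the Szlenk derivation to select norm-dense sequences of functionals in a Borel way. The proof of Theorem~\ref{thm:upper} is a level-by-level effective version of Dodos's selection. The idea of obtaining $Y^*$ as an $\ell^1$-summand of a dual, from a chain of finite-dimensional spaces approximating $Y$, is Johnson's \cite{Joh}. The corresponding construction for $X^{**}/X$ is Bellenot's $J$-sum \cite{Bel}. Such a chain is as complicated as $Y$ itself. We replace it by a computable tree of guesses with a single infinite branch, so that only finite-dimensional errors come from the wrong guesses. Trees of the required rank come from work of Cenzer, Clote, Smith, Soare, and Wainer \cite{CCSSW}.

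Section~\ref{sec:prelim} gathers the results we quote. Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:tree} proves Theorem~\ref{thm:main}. Sections~\ref{sec:spectra}, \ref{sec:iso}, and \ref{sec:bidual} prove Theorems~\ref{thm:spectra}, \ref{thm:iso}, and \ref{thm:bidual}, respectively.

\section{Preliminaries}\label{sec:prelim}

Fix $\F\in\{\R,\C\}$, and let $\Q_\F$ be $\Q$ or $\Q+i\Q$ accordingly. A \emph{presentation} of a Banach space is a sequence with dense linear span. Its finite $\Q_\F$-linear combinations are the \emph{rational vectors}. The presentation is \emph{$\mathbf d$-computable} if $\mathbf d$ uniformly computes the norms of the rational vectors. It is \emph{hyperarithmetic} if it is $\jump\beta$-computable for some $\beta<\CK$.

We use standard facts about the jump hierarchy \cite{AK,Sacks}. In particular, $\jump\lambda$ computes $\jump\beta$ uniformly in a notation for $\beta<\lambda$. If $\beta=\mu+n$, with $\mu$ a limit ordinal or zero and $n$ finite, then $2\beta$ means $\mu+2n$. The ordinals below $\lambda$ are closed under addition, and $\beta+\lambda=\lambda$ for $\beta<\lambda$.

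\begin{fact}[Spector; see \cite{Sacks}]\label{fact:spector}
The transfinite iteration from $\emptyset$ of a monotone arithmetical operator on subsets of $\N$ stabilizes in at most $\CK$ steps.
\end{fact}

\begin{fact}[see \cite{DMCC,JS}]\label{fact:compact}
Let $P$ be a subset of a computably compact space that is effectively closed relative to an oracle $S$. Uniformly in an index for $P$, the statement $P=\emptyset$ is c.e.\ in $S$, and if $P\ne\emptyset$, then $S'$ computes a point of $P$. Moreover, a nonempty $P$ has a point computable from some $A\ge_TS$ with $A'\equiv_TS'$.
\end{fact}

Write $K^{(\alpha)}$ for the $\alpha$th Cantor--Bendixson derivative of a compact space $K$. If $\pi:K\to L$ is a continuous surjection of compact Hausdorff spaces, then $L^{(\alpha)}\subseteq\pi(K^{(\alpha)})$.

\begin{theorem}[Cenzer--Clote--Smith--Soare--Wainer \cite{CCSSW}; see also \cite{CS}]\label{thm:CCSSW}
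For every computable ordinal $\gamma\ge1$, there are a $\Pi^0_1$ class $P\subseteq2^\N$ and a point $\xi\in P^{(\gamma)}\setminus P^{(\gamma+1)}$ such that $\xi$ has degree $\jump{2\gamma}$ and $\{\xi\}$ is a $\Pi^0_2$ class.
\end{theorem}

We turn to the Szlenk index. For a weak$^*$-compact $K\subseteq X^*$ and $\eps>0$, put
\[
 s_\eps K=K\setminus\bigcup\{U:U\text{ is weak$^*$-open and }\diam(U\cap K)\le\eps\},
\]
where diameters are measured in norm. Define $s_\eps^\alpha K$ by iteration, taking intersections at limits. Then $\Sz(K)$ is the least $\alpha$ such that $s_\eps^\alpha K=\emptyset$ for every $\eps>0$, or $\infty$ if there is none, and $\Sz(X)=\Sz(B_{X^*})$.

\begin{fact}[see \cite{Lan,OSZ}]\label{fact:szlenk}
The Szlenk index is an isomorphic invariant, and $\Sz(X_1\oplus X_2)=\max\{\Sz(X_1),\Sz(X_2)\}$. A separable space $X$ has separable dual if and only if $\Sz(X)<\omega_1$. The spaces $\ell^p$, $1<p<\infty$, and all infinite $c_0$-sums of nonzero finite-dimensional spaces have index $\omega$.
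\end{fact}

\begin{theorem}[Causey {\cite[Theorem~1.1]{Cau}}]\label{thm:causey}
If $K\subseteq X^*$ is nonempty and weak$^*$-compact and $\Sz(K)\le\omega^\zeta$, then the weak$^*$-closed convex hull of $K$ has Szlenk index at most $\omega^\zeta$.
\end{theorem}

\begin{definition}\label{def:J}
A \emph{rational space} is a space $(\F^n,\|\cdot\|)$, $n\ge1$, whose unit ball is the absolutely convex hull of a finite spanning subset of $\Q_\F^n$. Fix a computable list $(G_k)_{k\in\N}$ in which every rational space occurs infinitely often, and put
\[
 J=\Bigl(\sum_kG_k^*\Bigr)_{\ell^1}.
\]
\end{definition}

The norms of a rational space and of its dual are uniformly computable from the finite set. Hence $J$ and its predual $(\sum_kG_k)_{c_0}$ are computably presentable. If $(E_i)$ is any countable family of rational spaces, then
\begin{equation}\label{eq:absorb}
 \Bigl(\sum_iE_i^*\Bigr)_{\ell^1}\oplus_1J\cong J.
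\end{equation}

\section{An effective Szlenk bound}\label{sec:upper}

Fix a computable presentation of $X$, and list its rational vectors as $(x_n)_{n\in\N}$. Compute rationals $M_n>\|x_n\|$, and let
\[
 \Omega=\prod_n\{z\in\F:|z|\le M_n\}.
\]
This space is computably compact. The map $\phi\mapsto(\phi(x_n))_n$ identifies $B=B_{X^*}$, in its weak$^*$ topology, with the set of $(z_n)\in\Omega$ that respect rational linear combinations and satisfy $|z_n|\le\|x_n\|$. Thus $B$ is effectively closed. A functional is \emph{$\mathbf d$-computable} if its values on the $x_n$ are uniformly $\mathbf d$-computable. Its norm, being the supremum of $|\phi(x_n)|$ over $\|x_n\|<1$, is then $\mathbf d'$-computable, uniformly.

We first dispose of the reflexive case.

\begin{lemma}\label{lem:reflexive}
If $X$ is reflexive and has a $\mathbf d$-computable presentation, then $X^*$ has a $\mathbf d'$-computable presentation.
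\end{lemma}

\begin{proof}
We treat $\mathbf d=\mathbf 0$; the argument relativizes. The sequences $(\phi_n)\in B^\N$ with $\phi_n(x_n)=\|x_n\|$ for all $n$ form a nonempty effectively closed subset of $\Omega^\N$. By Fact~\ref{fact:compact}, one of them is computable from a low set. Its terms separate the points of $X$, so their span is weak$^*$-dense, and by reflexivity it is norm dense. The norms of its rational combinations are computable from the jump of the low set.
\end{proof}

A \emph{basic set} $V\subseteq\Omega$ is given by finitely many conditions $|z_n-c|<r$ with rational $c$ and $r$. Let $\overline V$ be given by the corresponding non-strict conditions. Write $V\Subset U$ if each open disc in the description of $U$ contains a closed disc that is imposed on the same coordinate by $\overline V$. We identify basic sets with their codes. For a set $S$ of basic sets and $k\in\N$, put
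\[
 K(S)=B\setminus\bigcup S,\qquad
 \Gamma_k(S)=\{U:\diam(U\cap K(S))\le2^{-k}\},
\]
where $\diam\emptyset=0$. Each $\Gamma_k$ is monotone, $S\subseteq\Gamma_k(S)$, and
\begin{equation}\label{eq:derivation}
 K(\Gamma_k(S))=s_{2^{-k}}K(S).
\end{equation}

\begin{lemma}\label{lem:gamma}
The set $\Gamma_k(S)$ is $\Pi^0_2$ in $S$, uniformly in $k$ and $S$.
\end{lemma}

\begin{proof}
We have $U\notin\Gamma_k(S)$ if and only if there are $V,W\Subset U$ and $n$ with the following properties: $\|x_n\|<1$; the sets $V$ and $W$ confine the $n$th coordinate to discs at distance greater than $2^{-k}$ from each other; and both $\overline V$ and $\overline W$ meet $K(S)$. The last property is $\Pi^0_1$ in $S$ by Fact~\ref{fact:compact}, and the others are c.e.
\end{proof}

Put $S_k^0=\emptyset$ and $S_k^{\beta+1}=\Gamma_k(S_k^\beta)$, and take unions at limits. By \eqref{eq:derivation},
\[
 K(S_k^\beta)=s^\beta_{2^{-k}}B .
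\]

\begin{lemma}\label{lem:bounded}
If $X^*$ is separable, then $\Sz(X)<\CK$.
\end{lemma}

\begin{proof}
Consider the operator on tuples $((S_k)_k,R)$, with $R\subseteq\{0\}$, that applies $\Gamma_k$ to $S_k$ for every $k$ and puts $0$ into $R$ when $K(S_k)=\emptyset$ for all $k$. It is monotone and arithmetical. By Fact~\ref{fact:szlenk}, $\Sz(X)$ is an ordinal, and in the iteration from the empty tuple, $0$ enters $R$ exactly at stage $\Sz(X)+1$. Fact~\ref{fact:spector} gives $\Sz(X)+1\le\CK$.
\end{proof}

\begin{lemma}\label{lem:selection}
Suppose that $\Sz(X)\le\lambda$. There is a norm-dense sequence $(\phi_j)$ in $B$ such that each $\phi_j$ is $\jump{\beta_j}$-computable for some $\beta_j<\lambda$. A notation for $\beta_j$ and an index for the computation can be found effectively from $j$.
\end{lemma}

\begin{proof}
Fix a notation for $\lambda$, and let $\beta$ range over the c.e.\ set of notations below it. By Lemma~\ref{lem:gamma} and effective transfinite recursion, $S_k^\beta$ is $\jump{2\beta+1}$-computable, uniformly in $k$ and $\beta$. Indeed, a successor step costs two jumps, and at a limit $\mu$ the union is c.e.\ in $\jump\mu$.

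For each triple $(k,\beta,V)$, use Fact~\ref{fact:compact} and the oracle $\jump{2\beta+2}$ to decide whether $\overline V$ meets $K(S_k^\beta)$. If it does, compute a point $\phi_{k,\beta,V}$ of the intersection. Otherwise put $\phi_{k,\beta,V}=0$. Note that $2\beta+2<\lambda$.

Let $\psi\in B$ and $k\in\N$. Since $K(S_k^\lambda)=\emptyset$, there is $\beta<\lambda$ with $\psi\in K(S_k^\beta)\setminus K(S_k^{\beta+1})$. Thus $\psi\in U$ for some $U\in\Gamma_k(S_k^\beta)$. Choose $V\Subset U$ containing $\psi$. Both $\psi$ and $\phi_{k,\beta,V}$ belong to $U\cap K(S_k^\beta)$, so their distance is at most $2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first assertion is Lemma~\ref{lem:bounded}. For the second, take the sequence in Lemma~\ref{lem:selection}. Given a rational combination of its terms, let $\beta$ be the largest of the finitely many $\beta_j$ involved. Its values on the $x_n$ are $\jump\beta$-computable and its norm is $\jump{\beta+1}$-computable, uniformly. As $\beta+1<\lambda$, all these computations can be carried out with the oracle $\jump\lambda$.
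\end{proof}

The oracle $\jump\lambda$ is needed only to assemble the presentation, since each finite part of it is simpler. This limits what the isometry type of $X^*$ can encode. The next proof adapts Knight's forcing argument for countable structures \cite{Kni}.

\begin{lemma}\label{lem:avoid}
Suppose that $\Sz(X)\le\lambda$, and that $A\subseteq\N$ is computable in every degree in $\Spec(X^*)$. Then $A$ is $\jump\beta$-computable for some $\beta<\lambda$.
\end{lemma}

\begin{proof}
Let $D$ be the set of rational combinations of the functionals in Lemma~\ref{lem:selection}. A \emph{statement} is an expression
\[
 a<\Bigl\|\sum_iq_iv_i\Bigr\|<b
\]
in variables $v_i$, with $a,b\in\Q$ and $q_i\in\Q_\F$. A \emph{condition} is a pair $(\bar d,\sigma)$, where $\bar d$ is a finite sequence in $D$ and $\sigma$ is a finite sequence of statements true of $\bar d$. Order conditions by extension in both coordinates. A sufficiently generic sequence of conditions produces an enumeration of $D$ and a list $h$ of all statements true of this enumeration. The list $h$ computes a presentation of $X^*$, so $A=\Phi_e^h$ for some $e$.

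The conditions that either contain a computation of $\Phi_e$ disagreeing with $A$, or have no extension containing one, are dense. So some condition $(\bar d,\sigma)$ in the generic sequence has no such extension. Let $\mathcal E$ be the set of second coordinates of its extensions. Then $A(n)=i$ if and only if $\Phi_e^\tau(n)=i$ for some $\tau\in\mathcal E$. Hence $A\le_T\mathcal E$.

Statements define open sets, and $D$ is dense. Therefore a sequence $\tau\supseteq\sigma$ lies in $\mathcal E$ exactly when its statements can be satisfied in $X^*$, with the first variables interpreted by $\bar d$. Write the $j$th statement of $\tau$ as $a_j<\|\ell_j(\bar v)\|<b_j$. Satisfiability is equivalent to the existence of an integer $R$, rationals $a_j'>a_j$ and $b_j'<b_j$, and rational vectors $y_j$ with $\|y_j\|<1$, such that some tuple $\bar\psi$ from $RB$ satisfies
\[
 |\ell_j(\bar d,\bar\psi)(y_j)|\ge a_j'
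 \quad\text{and}\quad
 \|\ell_j(\bar d,\bar\psi)\|\le b_j'
 \qquad\text{for all }j .
\]
Choose $\beta<\lambda$ such that $\bar d$ is $\jump\beta$-computable. The displayed inequalities define an effectively closed set relative to $\jump\beta$, in a computably compact space. By Fact~\ref{fact:compact}, $\mathcal E$ is $\Sigma^0_2$ in $\jump\beta$. Thus $A$ is $\jump{\beta+2}$-computable.
\end{proof}

\section{A tree construction of computable preduals}\label{sec:tree}

Fix $\beta<\lambda$ and a space $Y$ with a $\jump\beta$-computable presentation. We attach rational spaces to the nodes of a computable tree, in such a way that they converge to $Y$ along its only branch. The space we build consists of sections over the tree. Every node contributes a finite-dimensional summand to the dual, and the branch contributes $Y^*$.

Here a \emph{tree} is a set $T\subseteq2^{<\N}$ that contains the empty string and is ordered by extension $\preceq$. It need not be closed under initial segments. The \emph{children} of $t\in T$ are the minimal elements of $T$ properly extending $t$; there may be infinitely many. A \emph{branch} is an element of $2^\N$ with infinitely many initial segments in $T$. Let $\widehat T$ consist of $T$ and its branches. Give it the Hausdorff topology generated by the cones
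\[
 [t]=\{s\in\widehat T:s\succeq t\},\qquad t\in T,
\]
and their complements.

\begin{lemma}\label{lem:tree}
There is a computable tree $T$ with exactly one branch $\xi$ such that $\xi$ computes $\jump\beta$, the space $\widehat T$ is compact, and $\widehat T^{(\rho)}=\emptyset$ for some $\rho<\lambda$.
\end{lemma}

\begin{proof}
Take $P$ and $\xi$ from Theorem~\ref{thm:CCSSW} with $\gamma=\beta+1$. After intersecting $P$ with a clopen neighborhood of $\xi$, we may assume that $P^{(\gamma)}=\{\xi\}$. Let $R$ be a computable tree, closed under initial segments, whose set of branches is $P$. The space $\widehat R$ is compact and the nodes of $R$ are isolated in it. Hence $\widehat R^{(\rho)}=\emptyset$ for $\rho=1+\gamma+1<\lambda$.

Since $\{\xi\}$ is $\Pi^0_2$, there is a computable set $W$ of strings such that $\xi$ is the only real with infinitely many initial segments in $W$. Let $T$ consist of $W\cap R$ and the empty string. Its only branch is $\xi$. Define $\pi:\widehat R\to\widehat T$ by fixing $\xi$ and sending every other point to its longest initial segment in $T$. The preimage of the cone above $t\in T$ is the cone above $t$ in $\widehat R$. So $\pi$ is a continuous surjection, and the remaining assertions follow.
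\end{proof}

Fix this tree for the rest of the section. We regard $\F^n$ as a subspace of the space $c_{00}$ of finitely supported scalar sequences.

\begin{lemma}\label{lem:labels}
There are uniformly computable rational spaces $E_t=(\F^{|t|+1},\|\cdot\|_t)$, $t\in T$, and a linear map $Q:c_{00}\to Y$ with dense range, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $s\preceq t$ and $a\in E_s$, then $\|a\|_t\le\|a\|_s$;
\item for every $a\in c_{00}$, the norms $\|a\|_t$ decrease to $\|Qa\|$ as $t\in T$ increases along $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a $\xi$-computable presentation $(y_n)$ of $Y$, rescaled so that $\|y_n\|<1$, and put $Qa=\sum a_ny_n$. The set of rational $a$ with $\|Qa\|<1$ is enumerated by some machine with oracle $\xi$. Let $F_t$ consist of the unit vectors of $\F^{|t|+1}$ and those rational vectors of $\F^{|t|+1}$ that this machine enumerates within $|t|$ steps from the finite oracle $t$. Let the unit ball of $E_t$ be the absolutely convex hull of $F_t$.

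The sets $F_t$ increase with $t$, which gives (i). If $t\prec\xi$, then $Q$ maps $F_t$ into the unit ball of $Y$, so $\|Qa\|\le\|a\|_t$ on $E_t$. Every rational $a$ with $\|Qa\|<1$ belongs to $F_t$ for all long $t\prec\xi$. This proves (ii) for rational $a$. The general case follows because every $\|\cdot\|_t$ is dominated by the $\ell^1$-norm.
\end{proof}

Put $E_\xi=Y$, and write $\|\cdot\|_\xi$ for its norm. For $t\in T$ and $a\in E_t$, let $a\mathbf 1_t$ be the function on $T$ that equals $a$ at every $s\succeq t$ and vanishes elsewhere. Let $X_0$ be the linear span of these functions, with
\[
 \|f\|=\sup_{t\in T}\|f(t)\|_t ,
\]
and let $X_T$ be its completion. Each $f\in X_0$ is eventually constant along $\xi$. We put $f(\xi)=Qf(t)$ for long $t\prec\xi$. For every $t\in\widehat T$, evaluation at $t$ extends to a contraction from $X_T$ to $E_t$.

\begin{lemma}\label{lem:computable}
$X_T$ has a computable presentation.
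\end{lemma}

\begin{proof}
Use the functions $a\mathbf 1_t$ with $a$ rational. Let $f=\sum_{s\in S}a_s\mathbf 1_s$, with $S$ finite. For $t\in T$, either $f(t)=0$, or $f(t)=f(s)$ for the longest $s\in S$ with $s\preceq t$. By Lemma~\ref{lem:labels}(i),
\[
 \|f\|=\max_{s\in S}\|f(s)\|_s,
\]
which is uniformly computable.
\end{proof}

For $t\in T$ and a finite set $C$ of children of $t$, put $U_{t,C}=[t]\setminus\bigcup_{c\in C}[c]$. These sets form a neighborhood basis at $t$, while the cones $[t]$ with $t\prec\xi$ form a neighborhood basis at $\xi$. For $a\in E_t$, the function
\[
 a\mathbf 1_{t,C}=a\mathbf 1_t-\sum_{c\in C}a\mathbf 1_c
\]
equals $a$ on $U_{t,C}\cap T$, vanishes elsewhere, and has norm $\|a\|_t$. The norm of a sum of disjointly supported functions is the largest of their norms.

\begin{lemma}\label{lem:dual}
The formula $\Psi(\nu)(f)=\sum_{t\in\widehat T}\nu_t(f(t))$ defines a surjective linear isometry
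\[
 \Psi:\Bigl(\sum_{t\in\widehat T}E_t^*\Bigr)_{\ell^1}\to X_T^* .
\]
\end{lemma}

\begin{proof}
Clearly $\Psi$ is a contraction. Let $\nu$ be finitely supported, and choose disjoint basic neighborhoods of the points in its support. On the neighborhood $U_{t,C}$ of a node $t$, take $a\mathbf 1_{t,C}$, where $a$ is a unit vector with $\nu_t(a)=\|\nu_t\|$. If $\nu_\xi\ne0$, choose $a\in c_{00}$ with $\|Qa\|<1$ and $\nu_\xi(Qa)$ close to $\|\nu_\xi\|$. By Lemma~\ref{lem:labels}(ii), for long $t\prec\xi$ the function $a\mathbf 1_t$ has norm less than $1$ and is supported in the chosen neighborhood of $\xi$. The sum of these functions has norm at most $1$, and $\Psi(\nu)$ takes on it a value close to $\|\nu\|$. Thus $\Psi$ is isometric.

For surjectivity, let $\phi\in X_T^*$. For $t\in T$, define $\mu_t\in E_t^*$ by $\mu_t(a)=\phi(a\mathbf 1_t)$. Distinct children $c$ of $t$ have disjoint cones, so $\sum_c\|\mu_c\|\le\|\phi\|$. Hence we may define
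\[
 \nu_t(a)=\mu_t(a)-\sum_c\mu_c(a)=\lim_C\phi(a\mathbf 1_{t,C}),\qquad a\in E_t .
\]
For finitely many nodes $t$, the sets $U_{t,C}$ are pairwise disjoint once the sets $C$ are large. Consequently $\sum_{t\in T}\|\nu_t\|\le\|\phi\|$.

Put $\nu_\xi=0$. Since $\bigcap_CU_{t,C}=\{t\}$, dominated convergence gives
\[
 \lim_C\Psi(\nu)(a\mathbf 1_{t,C})=\nu_t(a).
\]
Replacing $\phi$ by $\phi-\Psi(\nu)$, we may therefore assume that
\begin{equation}\label{eq:flow}
 \mu_t=\sum_{c\text{ a child of }t}\mu_c\restr E_t\qquad(t\in T).
\end{equation}

If $\mu_t\ne0$, then \eqref{eq:flow} gives a child $c$ with $\mu_c\ne0$. Repeating this produces a branch through $t$, so $t\prec\xi$. Thus $\mu_t=0$ off $\xi$, and \eqref{eq:flow} says that the functionals $\mu_t$ with $t\prec\xi$ extend one another. They define a linear functional $\mu$ on $c_{00}$ with $|\mu(a)|\le\|\phi\|\,\|a\|_t$ for all long $t\prec\xi$. By Lemma~\ref{lem:labels}(ii), $\mu=y^*\circ Q$ for some $y^*\in Y^*$. Now $\phi(f)=y^*(f(\xi))$ holds for every generator $f=a\mathbf 1_t$, so $\phi$ is in the range of $\Psi$.
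\end{proof}

\begin{lemma}\label{lem:index}
If $\Sz(Y)\le\lambda$, then $\Sz(X_T)\le\lambda$.
\end{lemma}

\begin{proof}
For $t\in\widehat T$, let $L_t$ be the image under $\Psi$ of the unit ball of $E_t^*$. Equivalently, $\phi\in L_t$ if and only if $|\phi(f)|\le\|f(t)\|_t$ for all $f\in X_0$. Distinct sets $L_t$ meet only in $0$. For $A\subseteq\widehat T$, put $L_A=\bigcup_{t\in A}L_t$.

We claim that $L_A$ is weak$^*$-compact when $A$ is closed. Let $\phi_n\in L_{t_n}$ converge weak$^*$ to $\phi$, with $t_n\in A$. We may assume that $t_n\to t\in A$. For $f\in X_0$, Lemma~\ref{lem:labels} gives
\[
 |\phi(f)|\le\limsup_n\|f(t_n)\|_{t_n}\le\|f(t)\|_t .
\]
Here we use (i) when $t\in T$ and (ii) when $t=\xi$. Thus $\phi\in L_t$, as claimed.

Let $L=L_{\widehat T}$ and $A_\alpha=\widehat T^{(\alpha)}\cup\{\xi\}$. We show by induction that $s_\eps^\alpha L\subseteq L_{A_\alpha}$. Limit steps are immediate. Suppose that $\phi\in L_{A_\alpha}\setminus L_{A_{\alpha+1}}$. Then $\phi\ne0$, and $\phi\in L_t$ for a node $t\in T$ that is isolated in $A_\alpha$. The complement of $L_{A_\alpha\setminus\{t\}}$ is a weak$^*$-neighborhood of $\phi$ whose intersection with $L_{A_\alpha}$ lies in $L_t$. Since $E_t$ is finite-dimensional, the weak$^*$ and norm topologies agree on $L_t$. Hence $\phi\notin s_\eps L_{A_\alpha}$, which completes the induction.

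In particular, $s_\eps^\rho L\subseteq L_\xi$. The set $L_\xi$ is the image of $B_{Y^*}$ under an isometry that is also a weak$^*$-homeomorphism. Therefore
\[
 \Sz(L)\le\rho+\Sz(Y)\le\rho+\lambda=\lambda .
\]
Finally, $L$ is balanced and norms $X_T$, so its weak$^*$-closed convex hull is the dual ball. Apply Theorem~\ref{thm:causey}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X=X_T\oplus_\infty(\sum_kG_k)_{c_0}$. This space is computably presentable by Lemma~\ref{lem:computable}. By Lemma~\ref{lem:dual} and \eqref{eq:absorb},
\[
 X^*\cong Y^*\oplus_1\Bigl(\sum_{t\in T}E_t^*\Bigr)_{\ell^1}\oplus_1J\cong Y^*\oplus_1J .
\]
The assertion about $\Sz(X)$ follows from Lemma~\ref{lem:index} and Fact~\ref{fact:szlenk}.
\end{proof}

For Corollary~\ref{cor:absorb}, note that a space $Z$ containing a complemented copy of $J$ satisfies $Z\simeq Z\oplus J$, and that every computable $\beta$ lies below some $\lambda$.

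\section{Degree spectra of dual spaces}\label{sec:spectra}

Every finite-dimensional space embeds almost isometrically into $J$. So $J$ can imitate any finite piece of information placed in the other summand, and a decoding procedure must first learn to avoid it. A single point at which the first summand is smooth makes this possible. We then code a graph by flat faces of the unit ball. Local modifications of a round ball have often been used to control isometries, for example in \cite{Bel2}.

Fix the constants
\[
 s=10^{-3},\qquad\delta=s^2,\qquad\eta=s^2/40,\qquad\tau=\eta/8 .
\]
Let $H$ be a Hilbert space with norm $|\cdot|$ and orthonormal basis $o,u_0,u_1,e_0,e_1,\dots$. Given a graph $G$ on $\N$, with edge indicator $G(m,n)\in\{0,1\}$, put
\[
 \mathcal D=\{e_n:n\in\N\}\cup\bigl\{(e_m+e_n+u_{G(m,n)})/\sqrt3:m<n\bigr\}.
\]
Distinct $d,d'\in\mathcal D$ satisfy $|\langle d,d'\rangle|\le2/3$. Let $Z_G$ be $H$ with the equivalent norm
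\[
 \|z\|=\max\Bigl\{|z|,\ (1+\delta)\sup_{d\in\mathcal D}|\langle z,d\rangle|\Bigr\}.
\]

\begin{lemma}\label{lem:encode}
Every copy of $G$ computes a presentation of $Z_G$.
\end{lemma}

\begin{proof}
Isomorphic graphs give isometric spaces, so it suffices to compute the norm from $G$. Suppose that $z$ is a combination of $o,u_0,u_1,e_0,\dots,e_N$. If $d$ involves some $e_n$ with $n>N$, then
\[
 (1+\delta)|\langle z,d\rangle|\le(1+\delta)\sqrt{2/3}\,|z|\le|z| .
\]
Only the finitely many remaining $d$ matter, and these are determined by $G$.
\end{proof}

Now fix a $\mathbf d$-computable presentation of $Z=Z_G\oplus_1J$, and let $P$ be the projection onto $Z_G$. Thus $\|v\|=\|Pv\|+\|v-Pv\|$. We do not assume that $P$ is computable.

\begin{lemma}\label{lem:pure}
There is a $\mathbf d$-c.e.\ set $\mathcal P$ of rational vectors such that $\|v-Pv\|<\eta$ for every $v\in\mathcal P$, and such that, for every $z\in Z_G$ with $\|z\|<2$, all rational vectors sufficiently close to $z$ belong to $\mathcal P$.
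\end{lemma}

\begin{proof}
Put $N(x,v)=\frac12(\|x+\tau v\|+\|x-\tau v\|)$. For every $v\in Z$, the triangle inequality in $Z_G$ gives
\[
 N(o,v)\ge1+\tau\|v-Pv\| .
\]
The vector $o$ is orthogonal to $\mathcal D$, so $\|o+h\|=|o+h|$ for $h\in H$ with $|h|\le1/4$. Hence, for $z\in Z_G$ with $\|z\|<2$,
\[
 N(o,z)\le(1+\tau^2|z|^2)^{1/2}\le1+2\tau^2=1+\tau\eta/4 .
\]
Fix a rational vector $o'$ with $\|o'-o\|<\tau\eta/4$. Let $\mathcal P$ be the set of rational $v$ with $N(o',v)<1+3\tau\eta/4$. The two displayed estimates give the two required properties.
\end{proof}

\begin{lemma}\label{lem:flat}
There is a $\mathbf d$-c.e.\ set $\mathcal F$ of rational vectors with the following properties. Every $v\in\mathcal F$ is within $2s$ of a unimodular multiple of a unique $d(v)\in\mathcal D$, and every element of $\mathcal D$ is of the form $d(v)$.
\end{lemma}

\begin{proof}
Enumerate $v\in\mathcal P$ into $\mathcal F$ on finding $w\in\mathcal P$ with
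\[
 \|v\|>1-\eta,\qquad\|w\|>s-\eta,\qquad\max_\pm\|v\pm w\|<1+\eta .
\]
For $d\in\mathcal D$, put $v_0=d/(1+\delta)$ and $w_0=so$. Since $(1+\delta)^{-2}+s^2\le1$, we have $\|v_0\|=\|v_0\pm w_0\|=1$ and $\|w_0\|=s$. By Lemma~\ref{lem:pure}, all rational vectors close to $v_0$ belong to $\mathcal F$.

Conversely, let $v\in\mathcal F$, with witness $w$. Then $\|Pv\|>1-2\eta$ and $|Pw|>(s-2\eta)/(1+\delta)>s/2$. The parallelogram law gives
\[
 |Pv|^2\le\max_\pm|P(v\pm w)|^2-|Pw|^2<(1+\eta)^2-s^2/4<(1-2\eta)^2 .
\]
Thus $|Pv|<\|Pv\|$, and so $(1+\delta)|\langle Pv,d\rangle|>1-2\eta$ for some $d\in\mathcal D$. For a suitable unimodular $\theta$,
\[
 |Pv-\theta d|^2\le2-2\,\frac{1-2\eta}{1+\delta}\le3s^2 .
\]
Consequently $\|v-\theta d\|\le\eta+(1+\delta)\sqrt3\,s<2s$. Unimodular multiples of distinct elements of $\mathcal D$ are at distance at least $\sqrt{2/3}$, so $d$ is unique.
\end{proof}

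\begin{lemma}\label{lem:decode}
$\Spec(Z_G\oplus_1J)=\Spec(G)$.
\end{lemma}

\begin{proof}
One inclusion follows from Lemma~\ref{lem:encode}. For the other, keep the notation above. Let $\gamma(v,v')$ be the result of applying the real or complex polarization formula to the norm of $Z$. It is $\mathbf d$-computable on rational vectors. If $v$ and $v'$ are within $2s$ of Hilbert unit vectors $z,z'\in H$, then each norm in the formula differs from its Hilbert counterpart by at most $4s+2\delta$. Hence
\[
 |\gamma(v,v')-\langle z,z'\rangle|\le25s<1/10 .
\]

Fix rational vectors within $2s$ of $u_0$ and $u_1$. For $d\in\mathcal D$, the numbers $\langle d,u_i\rangle$ and $\langle d,e_n\rangle$ lie in $\{0,1/\sqrt3,1\}$, so approximations of this quality determine them. Given $v\in\mathcal F$, we can therefore find $\langle d(v),u_0\rangle$ and $\langle d(v),u_1\rangle$. This decides whether $d(v)$ is one of the $e_n$. If it is, we can also find $\langle d(v'),d(v)\rangle$ for every $v'\in\mathcal F$.

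Discarding repetitions, $\mathbf d$ computes a sequence $(v_k)$ in $\mathcal F$ with $d(v_k)=e_{\pi(k)}$ for some permutation $\pi$ of $\N$. Given $k\ne l$, search for $v\in\mathcal F$ such that $d(v)$ has inner product $1/\sqrt3$ with both $e_{\pi(k)}$ and $e_{\pi(l)}$. The search succeeds, and $G(\pi(k),\pi(l))$ is the unique $i$ with $\langle d(v),u_i\rangle\ne0$. Thus $\mathbf d$ computes a copy of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
(i) Every spectrum of a countable structure is the spectrum of a graph on $\N$ \cite{HKSS}. Choose such a graph $G$ for $M$, and put $Y=Z_G^*$. By Lemmas~\ref{lem:encode} and \ref{lem:reflexive}, $Y$ has a $\jump{\beta+1}$-computable presentation. It is isomorphic to $\ell^2$, so $\Sz(Y)=\omega$ and $Y^*\cong Z_G$. Theorem~\ref{thm:main} gives a computable $X$ with $\Sz(X)\le\lambda$ and $X^*\cong Z_G\oplus_1J$. Apply Lemma~\ref{lem:decode}.

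(ii) Every degree $\mathbf a$ is the least element of the spectrum of some countable structure \cite{Ric}. If $\mathbf a\le\jump\beta$ with $\beta<\lambda$, part (i) applies to that structure. The converse is Lemma~\ref{lem:avoid}.
\end{proof}

\section{Exponent recovery up to isomorphism}\label{sec:iso}

The coding in Section~\ref{sec:spectra} disappears under an equivalent renorming. To prove Theorem~\ref{thm:iso}, we code instead into the exponent of $\ell^q$. Finite-dimensional subspaces of $\ell^q\oplus_1J$ carry no information about $q$, so we recover it from the asymptotic structure, using a game of the kind introduced in \cite{MMT}.

Let $Z$ be an infinite-dimensional space with a presentation. For a finite set $F$ of rational vectors, let $A(F)$ be the set of rational $x$ with $\dist(x,\spn F)>1$. Define
\[
 \theta_n=\sup_{F_1}\ \inf_{x_1\in A(F_1)}\cdots\ \sup_{F_n}\ \inf_{x_n\in A(F_n)}\ \max_{\sigma\in\{\pm1\}^n}\Bigl\|\sum_{i=1}^n\sigma_ix_i\Bigr\| .
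\]

\begin{lemma}\label{lem:game}
Let $1<q<\infty$. Suppose that $S:Z\to\ell^q\oplus_1J$ is an isomorphism with $\|z\|\le\|Sz\|\le C\|z\|$. Then
\[
 C^{-1}n^{1/q}\le\theta_n\le Cn^{1/q}\qquad(n\ge1).
\]
\end{lemma}

\begin{proof}
Let $(e_k)$ be the unit basis of $\ell^q$, and fix a small $\eps>0$.

For the upper bound, suppose that $F_i$ has been chosen. The coordinate functionals $e_k^*$ tend to zero uniformly on bounded subsets of $\spn SF_i$. So there is $k_i$, larger than the earlier choices, with $\dist(e_{k_i},\spn SF_i)>1-\eps$. The vector $C(1-2\eps)^{-1}S^{-1}e_{k_i}$ is at distance greater than $1$ from $\spn F_i$. Choose $x_i\in A(F_i)$ within $\eps$ of it. For all signs,
\[
 \Bigl\|\sum_i\sigma_ix_i\Bigr\|\le C(1-2\eps)^{-1}n^{1/q}+n\eps .
\]

For the lower bound, use the decomposition of $\ell^q\oplus_1J$ into the finite-dimensional spaces $\F e_k\oplus_1G_k^*$. It is $1$-unconditional. By Minkowski's inequality, disjointly supported vectors satisfy
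\begin{equation}\label{eq:lowerq}
 \Bigl\|\sum_iv_i\Bigr\|\ge\Bigl(\sum_i\|v_i\|^q\Bigr)^{1/q}.
\end{equation}
Let $P_m$ be the projection onto the first $m$ summands, and put $m_0=0$. Given $m_{i-1}$, choose $F_i$ so that every $y$ in the range of $P_{m_{i-1}}$ is within $\eps\|y\|$ of $\spn SF_i$. Let $x_i\in A(F_i)$. If $\|Sx_i\|>n$, then the final maximum is at least $\|x_i\|>n/C$, and we are done. Otherwise,
\[
 \|Sx_i-P_{m_{i-1}}Sx_i\|\ge\dist(Sx_i,\spn SF_i)-\eps n>1-\eps n .
\]
Choose $m_i>m_{i-1}$ so that $R_i=P_{m_i}-P_{m_{i-1}}$ satisfies $\|R_iSx_i\|>1-\eps n$.

Each operator $\sum_i\sigma_iR_i$ is a contraction. Averaging over the signs and using \eqref{eq:lowerq}, we obtain
\[
 \begin{aligned}
 C\max_\sigma\Bigl\|\sum_j\sigma_jx_j\Bigr\|
 &\ge2^{-n}\sum_\sigma\Bigl\|\sum_{i,j}\sigma_i\sigma_jR_iSx_j\Bigr\|\\
 &\ge\Bigl\|\sum_iR_iSx_i\Bigr\|\ge(1-\eps n)\,n^{1/q}.
 \end{aligned}
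\]
Letting $\eps\to0$ proves both bounds.
\end{proof}

\begin{corollary}\label{cor:exponent}
If a space isomorphic to $\ell^q\oplus_1J$, $1<q<\infty$, has a $\mathbf d$-computable presentation, then $q$ is $\mathbf d^{(\omega)}$-computable.
\end{corollary}

\begin{proof}
The relation $x\in A(F)$ is $\Sigma^0_2$ in $\mathbf d$, and all suprema and infima in the definition of $\theta_n$ range over finite objects. From $n$ and a rational $r$, we can therefore write down an arithmetical sentence, relative to $\mathbf d$, expressing $\theta_n>r$. So the reals $\theta_n$ are uniformly $\mathbf d^{(\omega)}$-computable. For a suitable integer $C$, Lemma~\ref{lem:game} gives
\[
 \Bigl|\frac1q-\frac{\log\theta_n}{\log n}\Bigr|\le\frac{\log C}{\log n}\qquad(n\ge2),
\]
which is an effective rate of convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Since $\lambda\ge\omega^2$, the ordinal $\alpha=\beta+\omega+1$ is less than $\lambda$. Choose $q\in(1,\infty)$ of degree $\jump\alpha$, and let $p=q/(q-1)$. The space $Y=\ell^p$ has a $\jump\alpha$-computable presentation and Szlenk index $\omega$. By Theorem~\ref{thm:main}, there is a computable $X$ with $\Sz(X)\le\lambda$ and $X^*\cong\ell^q\oplus_1J$. If a space isomorphic to $X^*$ had a $\jump\beta$-computable presentation, then $q$ would be $\jump{\beta+\omega}$-computable by Corollary~\ref{cor:exponent}. This contradicts the choice of $q$.
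\end{proof}

\section{An effective James--Lindenstrauss theorem}\label{sec:bidual}

We keep the labeled tree of Section~\ref{sec:tree} and change the norm. Along chains we use a variant of Bellenot's $J$-sum norm \cite{Bel}. Across incomparable chains we use an $\ell^2$-sum, as in the $\ell^2$-Baire sums of \cite{AD,Bos}. The wrong guesses then span a reflexive space and vanish in $X^{**}/X$.

Let $Y$ have a hyperarithmetic presentation, and take $T$, $\xi$, $(E_t)$, and $Q$ from Lemmas~\ref{lem:tree} and \ref{lem:labels}. For a function $f$ on $T$ with $f(t)\in E_t$, and a chain $\sigma=(t_1\prec\dots\prec t_k)$ in $T$, put
\[
 \|f\|_\sigma^2=\frac12\Bigl(\|f(t_1)\|_{t_1}^2+\sum_{i<k}\|f(t_{i+1})-f(t_i)\|_{t_{i+1}}^2+\|f(t_k)\|_{t_k}^2\Bigr).
\]
Define
\[
 \|f\|^2=\sup\sum_j\|f\|_{\sigma_j}^2,
\]
where the supremum is over finite families of chains such that nodes from different chains are incomparable. Let $X$ be the completion of the finitely supported functions in this norm. We use two observations repeatedly.
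\begin{enumerate}[label=(\alph*)]
\item Deleting initial nodes of $\sigma$ at which $f$ vanishes does not change $\|f\|_\sigma$.
\item Deleting final nodes of $\sigma$ at which $f$ vanishes does not decrease $\|f\|_\sigma$. This follows from Lemma~\ref{lem:labels}(i).
\end{enumerate}
If $f$ is supported in a finite set $S\subseteq T$ closed under predecessors, then by (b) only chains in $S$ are needed to compute $\|f\|$. Hence $X$ has a computable presentation.

Let $X_\xi$ be the closed span of the finitely supported functions that live on $\xi$. At most one chain in an admissible family meets $\xi$. By (b), the norm on $X_\xi$ is therefore $\sup_\sigma\|f\|_\sigma$, taken over chains along $\xi$, and restriction to $\xi$ is a contractive projection from $X$ onto $X_\xi$.

\begin{lemma}\label{lem:offbranch}
$X^{**}/X\cong X_\xi^{**}/X_\xi$.
\end{lemma}

\begin{proof}
For $t\in T$, let $X_t$ be the closed span of the finitely supported functions that live on the cone above $t$. By (a), the spaces $X_t$ for pairwise incomparable $t$ span their $\ell^2$-sum. In particular, the $\ell^2$-sum of the $X_c$ over the children $c$ of $t$ has finite codimension in $X_t$. There is no branch above a node off $\xi$, so well-founded induction shows that $X_t$ is reflexive for every such node.

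The kernel of the projection onto $X_\xi$ is the $\ell^2$-sum of the $X_t$ over the minimal nodes off $\xi$. It is therefore reflexive. It follows that the inclusion of $X_\xi$ and the projection onto $X_\xi$ induce mutually inverse contractions between the two quotients.
\end{proof}

The next argument is the classical one for James-type spaces.

\begin{lemma}\label{lem:onbranch}
$X_\xi^{**}/X_\xi\cong Y$.
\end{lemma}

\begin{proof}
Number the nodes of $T$ along $\xi$ in increasing order, and write $f_n$, $E_n$, and $\|\cdot\|_n$ accordingly. By (b), the projections $P_m$ onto the coordinates $n<m$ are contractions. So $(E_n)$ is a monotone finite-dimensional decomposition of $X_\xi$.

Suppose that $g_1,\dots,g_r$ are supported in successive intervals that partition $\N$. Split a chain into its parts $\sigma_j$ in these intervals, and estimate each difference joining two parts by $\|a-b\|^2\le2\|a\|^2+2\|b\|^2$. This gives
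\[
 \Bigl\|\sum_jg_j\Bigr\|^2\le2\sum_j\|g_j\|^2 .
\]
The decomposition is thus shrinking. Consequently $X_\xi^{**}$ is isometrically the space of all sequences $f=(f_n)$, $f_n\in E_n$, for which
\[
 \|f\|=\sup_m\|P_mf\|=\sup_\sigma\|f\|_\sigma
\]
is finite; see \cite[Proposition~1.b.2 and Section~1.g]{LT}.

For such an $f$, the numbers
\[
 v_m=\sup_{m\le n_1<\dots<n_k}\ \sum_{i<k}\|f_{n_{i+1}}-f_{n_i}\|_{n_{i+1}}^2
\]
decrease to $0$. Otherwise, concatenating chains would make $\|f\|$ infinite. In particular, $\|f_n-f_m\|_n^2\le v_m$ for $n>m$. By Lemma~\ref{lem:labels}(ii), $(Qf_n)$ converges to some $Lf\in Y$, and $\|f_n\|_n\to\|Lf\|$. One-element chains show that $L$ is a contraction, and $L$ vanishes on $X_\xi$. Hence $\|Lf\|\le\dist(f,X_\xi)$. On the other hand, (a) gives
\[
 \dist(f,X_\xi)^2\le\|f-P_mf\|^2\le\sup_{n\ge m}\|f_n\|_n^2+v_m/2\longrightarrow\|Lf\|^2 .
\]
So $L$ induces an isometric embedding of $X_\xi^{**}/X_\xi$ into $Y$. Eventually constant sequences have finite norm, so the range contains the dense subspace $Q(c_{00})$. Being complete, the range is all of $Y$.
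\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bidual}]
Lemmas~\ref{lem:offbranch} and \ref{lem:onbranch} prove one direction. Conversely, suppose that $X$ is computable and that $Y\cong X^{**}/X$ is separable. Then $X^{**}$ and $X^*$ are separable. Theorem~\ref{thm:upper} gives a hyperarithmetic presentation of $X^*$ with a hyperarithmetic pairing. Apply the same theorem to $X^*$, relative to a hyperarithmetic oracle for this presentation. Ordinals computable in a hyperarithmetic oracle are computable, so we obtain a hyperarithmetic presentation of $X^{**}$, again with a hyperarithmetic pairing.

For a rational vector $\chi$ of $X^{**}$,
\[
 \|\chi+X\|=\inf_x\ \sup_\phi|\chi(\phi)-\phi(x)| ,
\]
where $x$ ranges over the rational vectors of $X$, and $\phi$ over the rational vectors of $X^*$ of norm less than $1$. These numbers are uniformly arithmetical in the presentations and pairings. They therefore give a hyperarithmetic presentation of $Y$.
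\end{proof}

\end{document}
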